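# Exact solutions, bounded orbits and long-time limits of integrable Hénon–Heiles-type systems with arbitrarily many degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the integrable Hénon–Heiles-type system of Korteweg–de Vries type for all initial data and for any number of degrees of freedom, finite or infinite. The solution is expressed through an entire Fredholm determinant. An orbit is bounded if and only if an explicit $2\times2$ matrix is negative semidefinite at some point of a given half-line of the spectral parameter. It follows that the set of bounded orbits has convex interior. For a continuum of oscillators, under a nondegeneracy condition, every bounded solution approaches an explicit finite-gap torus. We give the sharp bound for its genus.

## I. Introduction

Hénon and Heiles [1] proposed their cubic potential as a model of stellar motion in an axially symmetric galaxy. Two questions arise for every system of this type: whether the motion can be written in closed form, and which orbits escape.

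Bountis, Segur and Vivaldi [2] singled out three integrable cases. Their case (ii) leaves both frequencies free, and Fordy [3] identified it with a stationary fifth-order Korteweg–de Vries flow. It extends to $n+1$ degrees of freedom and has a $2\times2$ Lax representation [4, 5]. Kostov, Gerdjikov and Mioc [6] expressed its solutions through Kleinian and theta functions, and constructed elliptic solutions from Lamé potentials. Later work treats further elliptic solutions [7] and separating coordinates [8]. The theta-function formulae require finite $n$ and a nonsingular spectral curve. Degenerate curves have been studied separately, for example in [9].

For two degrees of freedom, Gavrilov [10] described the topology of the real level sets. Tzemos, Contopoulos and Zanias [11] recently examined the transition to escape on surfaces of section. For related integrable models with infinitely many modes, the late-time motion has been studied heuristically and numerically [12, 13]. The idea of reading it off from the zeros of the Lax determinant comes from [12].

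The present paper goes beyond these works in three ways.

1. One formula solves the system for **all** initial data and for **any** finite or infinite family of oscillators with bounded frequencies.
2. We obtain a necessary and sufficient condition for boundedness and deduce that the bounded orbits fill a set with convex interior. To our knowledge this convexity is new even for two degrees of freedom.
3. For a continuum of oscillators we determine the limiting torus as $t\to\pm\infty$. If the oscillators fill one interval, the limit is constant, elliptic or of genus two.

Section II introduces the system and Section III its Lax representation. Section IV derives the exact solution. It uses the Gelfand–Levitan method [14] in the form suggested by [15]. Fredholm determinants for potentials whose Weyl function is meromorphic at infinity also occur in [16]. Section V characterizes the bounded orbits. Section VI finds their limits with the help of a theorem of Remling [17]. Section VII collects the conclusions.

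## II. Basic equations

Let $\mathcal H\ne0$ be a real Hilbert space, $A$ a bounded self-adjoint operator on it, and $a_0,b\in\mathbb R$. We study the Hamiltonian

$$H=\tfrac12\big(p_0^2+\|p\|^2\big)+q_0^3+\tfrac12q_0\|q\|^2+\tfrac12a_0q_0^2-\tfrac12\langle q,Aq\rangle-bq_0,\qquad q,p\in\mathcal H. \tag{1}$$

Take $\mathcal H=(\mathbb R^2)^n$, with $A=a_j$ on the $j$-th plane. In polar coordinates, with angular momenta $C_j$, the equations of motion are

$$\ddot q_0+3q_0^2+\tfrac12\sum_j q_j^2+a_0q_0=b,\qquad \ddot q_j+q_0q_j-\frac{C_j^2}{q_j^3}-a_jq_j=0. \tag{2}$$

These include both systems of [6]. If instead $A$ is a multiplication operator on an $L^2$ space, then $q_0$ interacts with a continuum of oscillators.

The substitution

$$u=-q_0-\tfrac{a_0}6,\qquad x=\tfrac14q,\qquad B=-A-\tfrac{a_0}6,\qquad \kappa=b+\tfrac{a_0^2}{12}$$

brings the equations of (1) to the form

$$\ddot u=3u^2-\kappa+8\|x\|^2,\qquad \ddot x=(u-B)x. \tag{3}$$

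We put $v=\dot u$ and $y=\dot x$. The vector field is polynomial on $\mathbb R^2\times\mathcal H^2$, so local solutions exist and are analytic in $t$. In Section IV we also allow complex data, with $\langle\cdot,\cdot\rangle$ and $\|x\|^2=\langle x,x\rangle$ extended bilinearly. This covers $C_j^2<0$.

Let $c(t,\lambda)$ and $s(t,\lambda)$ be the solutions of

$$\ddot f=(u(t)-\lambda)f \tag{4}$$

with $c=\dot s=1$ and $\dot c=s=0$ at $t=0$. They are entire in $\lambda$, and

$$x(t)=c(t,B)\,x(0)+s(t,B)\,y(0). \tag{5}$$

Hence the smallest closed $B$-invariant subspace containing $x(t)$ and $y(t)$ does not depend on $t$. We denote by $S$ the spectrum of $B$ on this subspace. Resolvents applied to $x$ and $y$ are taken there.

## III. Lax representation

The Lax matrix of [5, 6] carries over to (3). For $\lambda\in\mathbb C\setminus S$ put $r=(B-\lambda)^{-1}$ and

$$
\begin{aligned}
U&=\lambda+\tfrac12u+\langle x,rx\rangle,\qquad V=\tfrac14v+\langle x,ry\rangle,\\
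W&=\lambda^2-\tfrac12\lambda u+\tfrac14(u^2-\kappa)+\|x\|^2+\langle y,ry\rangle .
\end{aligned}
$$

Using (3) and $r(u-B)=(u-\lambda)r-1$, we find

$$\dot U=2V,\qquad \dot V=W+(u-\lambda)U,\qquad \dot W=2(u-\lambda)V. \tag{6}$$

Equivalently,

$$\dot L=[M,L],\qquad L=\begin{pmatrix}V&-U\\W&-V\end{pmatrix},\qquad M=\begin{pmatrix}0&1\\u-\lambda&0\end{pmatrix}.$$

Therefore $R(\lambda)=V^2-UW$ is conserved. It is holomorphic off $S$, and $R=-\lambda^3+O(\lambda)$ at infinity. For finite $n$, the equation $\nu^2=R(\lambda)$ defines the usual spectral curve.

We shall work with the quadratic form $Q_\lambda(\xi,\eta)=U\eta^2-2V\xi\eta+W\xi^2$, that is,

$$
\begin{aligned}
Q_\lambda(\xi,\eta)={}&\big(\lambda+\tfrac12u\big)\eta^2-\tfrac12v\,\xi\eta+\Big(\big(\lambda-\tfrac14u\big)^2+\tfrac3{16}u^2+\|x\|^2-\tfrac14\kappa\Big)\xi^2\\
&+\big\langle \eta x-\xi y,\ (B-\lambda)^{-1}(\eta x-\xi y)\big\rangle .
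\end{aligned}\tag{7}
$$

It follows from (6) that

$$\frac{d}{dt}\,Q_\lambda(f,\dot f)=0\quad\text{for every solution } f \text{ of (4)}. \tag{8}$$

## IV. Exact solutions for arbitrary initial data

In this section we reduce (3) to a linear integral equation with an explicit kernel.

Put $\lambda=-k^2$. Let $\rho(k)=k^3+O(k^{-1})$ be the branch of $\sqrt{R(-k^2)}$ near $k=\infty$, and set

$$m(k,t)=\frac{V+\rho}{U}=-k+O(k^{-1}).$$

The expansion is uniform on compact intervals of existence. By (6) and $UW=V^2-\rho^2$, we have $\dot m=u+k^2-m^2$. Thus $\exp\int_0^tm(k,t')\,dt'$ solves (4), and for fixed $t>0$

$$c(t,-k^2)+m(k,0)\,s(t,-k^2)=\exp\int_0^tm(k,t')\,dt'=O(e^{-kt}),\qquad k\to+\infty. \tag{9}$$

The initial data determine the function

$$\gamma(\alpha)=-\frac1{2\pi i}\oint m(k,0)\,e^{k\alpha}\,\frac{dk}{k}, \tag{10}$$

where the contour is a large circle. It is entire of exponential type. Termwise integration gives, for large $k>0$,

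$$m(k,0)=-k\Big(1+\int_0^\infty\gamma(\alpha)e^{-k\alpha}\,d\alpha\Big). \tag{11}$$

Take $t>0$ small. For a smooth real or complex potential $u$, the transformation operators [14] give continuous kernels $K$ and $N$ such that $K(t,t)=\frac12\int_0^tu$ and

$$s=\frac{\sinh kt}{k}+\int_0^tK(t,\sigma)\frac{\sinh k\sigma}{k}\,d\sigma,\qquad c=\cosh kt+\int_0^tN(t,\sigma)\cosh k\sigma\,d\sigma. \tag{12}$$

Extend $K$ as an odd function of $\sigma$ and $N$ as an even one. Insert (11) and (12) into (9), and write every term as an integral against $e^{k\sigma}$. The terms supported in $\sigma\le-t$ are $O(e^{-kt})$. What remains is

$$\int_{-t}^tD(\sigma)e^{k\sigma}\,d\sigma=O(e^{-kt}),$$

where

$$D(\sigma)=N(t,\sigma)-K(t,\sigma)-\gamma(t-\sigma)-\int_\sigma^t\gamma(z-\sigma)K(t,z)\,dz .$$

The function $\int_{-t}^tD(\sigma)e^{k(\sigma+t)}d\sigma$ is entire of exponential type. It is bounded on the positive axis and on $\operatorname{Re}k\le0$. By the Phragmén–Lindelöf and Liouville theorems it is constant, and it tends to zero as $k\to-\infty$. Hence $D=0$.

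For $0\le\sigma\le t$, the equations $D(\sigma)-D(-\sigma)=0$ and $D(\sigma)=0$ read

$$K(t,\sigma)+\Phi(t,\sigma)+\int_0^t\Phi(\sigma,z)K(t,z)\,dz=0,\qquad \Phi(\sigma,z)=\tfrac12\big[\gamma(|\sigma-z|)-\gamma(\sigma+z)\big], \tag{13}$$

$$N(t,\sigma)=K(t,\sigma)+\gamma(t-\sigma)+\int_\sigma^t\gamma(z-\sigma)K(t,z)\,dz. \tag{14}$$

After rescaling $[0,t]$ to $[0,1]$, the Fredholm determinant of (13) is

$$\tau(t)=1+\sum_{j\ge1}\frac{t^j}{2^j\,j!}\int_{[0,1]^j}\det\Big[\gamma\big(t|\sigma_a-\sigma_b|\big)-\gamma\big(t(\sigma_a+\sigma_b)\big)\Big]_{a,b=1}^{j}\,d\sigma. \tag{15}$$

The rescaled kernel is entire in $t$. By Hadamard's inequality, $\tau$ and the first Fredholm minor are entire in $t$ as well. So $\tau(t)K(t,t\sigma)$ and $\tau(t)N(t,t\sigma)$ are entire in $t$, uniformly for $\sigma\in[0,1]$.

The logarithmic derivative of a Fredholm determinant with respect to the endpoint is the diagonal value of the resolvent kernel there. By (13), this gives $(\log\tau)^{\displaystyle\cdot}=-K(t,t)=-\frac12\int_0^tu$ for small $t>0$. The identity theorem extends this relation, formula (5) and the equations (3) to all complex $t$. We have proved the following.

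**Theorem 1.** *For arbitrary real or complex initial data, the function $\tau$ defined by (10) and (15) is entire, and the solution of (3) is*

$$u(t)=-2\frac{d^2}{dt^2}\log\tau(t),\qquad x(t)=c(t,B)x(0)+s(t,B)y(0),$$

*where $c$ and $s$ are given by (12)–(14). The function $\tau(t)x(t)$ is entire. The solution is therefore meromorphic in the complex $t$-plane, and its singularities are exactly the zeros of $\tau$.*

The theorem allows singular spectral curves, coinciding $a_j$, escaping orbits and infinite $n$. Where the theta-function solution of [6] applies, $\tau$ equals that theta function multiplied by the exponential of a quadratic polynomial in $t$.

## V. Bounded solutions

From now on the data are real. Put $\beta=\min S$, with $\beta=+\infty$ if $S$ is empty. For $\lambda<\beta$ the last term of (7) is nonnegative and nondecreasing in $\lambda$. We define $Q_\beta$ as the limit for $\lambda\uparrow\beta$, allowing the value $+\infty$.

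We compare three properties:

- **(a)** the solution exists for all real $t$;
- **(b)** it exists for all real $t$ and is bounded in $\mathbb R^2\times\mathcal H^2$;
- **(c)** for some real $\lambda\le\beta$, the initial data satisfy $Q_\lambda(\xi,\eta)\le0$ for all $(\xi,\eta)\in\mathbb R^2$.

Clearly (b) implies (a).

**(a) implies (b).** We use the standard test-function argument. Let $\varphi\ge0$ be smooth, compactly supported and equal to $1$ on $[-1,1]$, so that $|(\varphi^4)''|\le C\varphi^2$. Multiply the first equation of (3) by $\varphi^4(t-t_0)$ and integrate:

$$\int(3u^2+8\|x\|^2)\varphi^4=\kappa\int\varphi^4+\int u\,(\varphi^4)''\le C'+\int u^2\varphi^4 .$$

Thus $u$ and $x$ are bounded in $L^2(t_0-1,t_0+1)$, uniformly in $t_0$. By (3), $\ddot u$ is uniformly bounded in $L^1$ on these intervals, so $u$ and $v$ are bounded. Then $\ddot x$ is uniformly bounded in $L^2$ on them, so $x$ and $y$ are bounded.

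**(c) implies (b).** By (8), the form at time $t$ is the form at time $0$ composed with the inverse transfer matrix of (4). So $Q_\lambda\le0$ persists in time. If $\lambda=\beta$, the coefficients $U,V,W$ at $t=0$ have finite limits as $\lambda\uparrow\beta$, and the same conclusion follows by passing to the limit.

The inequality $Q_\lambda(1,0)\le0$ reads

$$\big(\lambda-\tfrac14u\big)^2+\tfrac3{16}u^2+\|x\|^2+\langle y,(B-\lambda)^{-1}y\rangle\le\tfrac14\kappa . \tag{16}$$

Since $B$ is bounded, this bounds $\lambda$, $u$, $x$ and $y$. Then $Q_\lambda(1,\pm1)\le0$ bounds $v$. The solution stays in a bounded set and is therefore global.

**(b) implies (c).** Let $\mathsf H=-d^2/dt^2+u$ on $L^2(\mathbb R)$, and let $\lambda_*$ be the bottom of its spectrum.

We first show that $\lambda_*\le\beta$. Fix $\lambda_1<\lambda_*$, and let $x_1$ be the projection of $x$ onto the spectral subspace $\{B\le\lambda_1\}$. It is a bounded solution of $\ddot x_1=(u-B)x_1$. For $h=e^{-\varepsilon|t|}x_1$, integration by parts gives

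$$\varepsilon^2\int\|h\|^2=\int\Big(\|\dot h\|^2+\langle(u-B)h,h\rangle\Big)\ge(\lambda_*-\lambda_1)\int\|h\|^2 .$$

Taking $\varepsilon$ small gives $x_1\equiv0$, as required.

Now let $\lambda<\lambda_*$. Equation (4) has positive solutions $f_\pm$ that decay, together with their derivatives, at $\pm\infty$ [18]. Put $m_\pm=\dot f_\pm/f_\pm$. The diagonal Green function of $\mathsf H$ is $G(t)=(m_--m_+)^{-1}>0$.

The coefficients of $Q_\lambda$ are bounded in $t$, so (8) forces $Q_\lambda(f_\pm,\dot f_\pm)=0$. Consequently

$$Q_\lambda(\xi,\eta)=U(\eta-m_+\xi)(\eta-m_-\xi),\qquad |U|=2\sqrt{R(\lambda)}\;G(t). \tag{17}$$

If $R(\lambda)=0$ for some $\lambda<\lambda_*$, then $Q_\lambda=0$ and (c) holds.

Otherwise $U$ never vanishes for $\lambda<\lambda_*$. It is then negative there, because $U\to-\infty$ as $\lambda\to-\infty$. Since $\langle x,rx\rangle\ge0$, for $\lambda_*-1<\lambda<\lambda_*$ we get

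$$|U|\le-\lambda-\tfrac12u\le C,\qquad\text{hence}\qquad G(t)\le G_0:=\frac{C}{2\sqrt{R(\lambda)}} .$$

The kernel of $(\mathsf H-\lambda)^{-1}$ is

$$\sqrt{G(t)G(t')}\,\exp\Big(-\Big|\int_{t'}^t\frac{dz}{2G(z)}\Big|\Big)\le G_0\,e^{-|t-t'|/(2G_0)} .$$

Therefore $(\lambda_*-\lambda)^{-1}=\|(\mathsf H-\lambda)^{-1}\|\le4G_0^2$. This means $R(\lambda)\le C^2(\lambda_*-\lambda)$.

The functions $m_\pm$ solve $\dot m=u-\lambda-m^2$ on the whole line. Hence $m_\pm^2\le\sup(u-\lambda)$, since a larger value would blow up in one time direction. Completing the square in (17) gives

$$Q_\lambda(\xi,\eta)\le\tfrac14|U|(m_--m_+)^2\xi^2=\tfrac12\sqrt{R(\lambda)}\,(m_--m_+)\,\xi^2 .$$

The right-hand side tends to zero as $\lambda\uparrow\lambda_*$. Thus $Q_{\lambda_*}\le0$, which is (c).

**Theorem 2.** *Properties (a), (b) and (c) are equivalent. If (c) fails, the solution blows up in finite time in at least one time direction, at a real zero of $\tau$.*

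We now examine the geometry of condition (c). Let $\beta_0$ be the bottom of the spectrum of $B$ on all of $\mathcal H$. Let $\mathcal B$ be the set of initial data of bounded orbits, and put

$$\mathcal K=\{(u,v,x,y):\ Q_\lambda\le0\ \text{ for some }\lambda\le\beta_0\}\subset\mathcal B .$$

For $\lambda\le\beta_0$ and $w\in\mathcal H$,

$$\langle w,(B-\lambda)^{-1}w\rangle=\sup_{z\in\mathcal H}\big[\,2\langle w,z\rangle-\langle z,(B-\lambda)z\rangle\,\big]$$

is a supremum of continuous affine functions of $(\lambda,w)$. The other terms of (7) are affine or are sums of squares of linear functions. So for fixed $(\xi,\eta)$, the quantity $Q_\lambda(\xi,\eta)$ is convex and lower semicontinuous **jointly** in $(\lambda,u,v,x,y)$.

It follows that $\mathcal K$ is the projection of a closed convex set. By (16), $\lambda$ is bounded on that set. Hence $\mathcal K$ is closed and convex.

By Theorem 2, every point of $\mathcal B$ with $\beta=\beta_0$ lies in $\mathcal K$. The data with $\beta=\beta_0$ are dense by Baire's theorem. Indeed, for each $j$, the condition that $x$ have a nonzero component in $\{B<\beta_0+1/j\}$ is open and dense. So the interior of $\mathcal B$ lies in $\mathcal K$.

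Finally, $Q_\lambda\le0$ implies $U\le0$, hence $u\le-2\lambda$. If $\lambda>0$, then (16) gives $3\lambda^2\le\kappa/4$. Thus every $\lambda$ occurring in (c) satisfies $\lambda\le\sqrt{\kappa/12}$.

**Theorem 3.** *The set $\mathcal K$ is bounded, closed, convex and invariant, and*

$$\operatorname{int}\mathcal B\subset\mathcal K\subset\mathcal B .$$

*In particular, the interior of the set of bounded orbits is convex. If $\kappa\ge0$ and $\beta_0\ge\sqrt{\kappa/12}$, then $\mathcal B=\mathcal K$.*

To interpret the last condition, let $\kappa>0$ and $u_*=\sqrt{\kappa/3}$. At the equilibrium $u=-u_*$, $x=0$, the squared frequencies are $\omega_0^2=6u_*$ and the spectrum of $B+u_*$. The condition says that all oscillator frequencies are at least $\omega_0/2$.

At this equilibrium $Q_\lambda=(\lambda-u_*/2)\big(\eta^2+(\lambda+u_*)\xi^2\big)$. This form is negative definite for $-u_*<\lambda<u_*/2$. So $\mathcal K$ has nonempty interior whenever the squared frequencies are bounded away from zero and positive.

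For the system (2) with real $C_j$, put $E_j=-a_j-a_0/6$ and $p_j=\dot q_j$. Then $\|x\|^2=\frac1{16}\sum q_j^2$, and the last term of (7) becomes

$$\frac1{16}\sum_{j=1}^n\frac{(\eta q_j-\xi p_j)^2+\xi^2C_j^2/q_j^2}{E_j-\lambda}.$$

This is again jointly convex, provided we take $q_j>0$ when $C_j\neq0$. The convexity therefore holds also in the reduced variables of [6].

## VI. Quasi-periodic and elliptic limits

Here we consider a bounded solution for which $S$ consists of $\ell$ disjoint compact intervals, some of which may be single points. Let $S'$ be the union of the nondegenerate intervals. We impose one condition on the initial data.

**(N)** For almost every $E\in S'$, the boundary value $Q_{E+i0}$ has no zero in $\mathbb R^2\setminus\{0\}$.

By (7), $\operatorname{Im}Q_{E+i0}(\xi,\eta)$ is $\pi$ times the density at $E$ of the spectral measure of $\eta x-\xi y$. So (N) holds whenever this density is a positive definite form for almost every $E\in S'$. This is the continuum analogue of $C_j\ne0$. For finite $n$ the condition is empty.

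The initial data determine the set

$$\Sigma=S'\cup\overline{\{E\in\mathbb R\setminus S:\ R(E)<0\}}. \tag{18}$$

Let $\mathsf H_+$ be the Dirichlet operator $-d^2/dt^2+u$ on $(0,\infty)$, and let $m_+(\lambda)$ be its Weyl function. We use standard Weyl and oscillation theory [18].

**The spectrum of $\mathsf H_+$.** For $\operatorname{Im}\lambda>0$, the square-integrable solution of (4) and its derivative tend to zero at $+\infty$. As in Section V, (8) gives

$$Q_\lambda\big(1,m_+(\lambda)\big)=0\quad\text{at }t=0. \tag{19}$$

For almost every $E$, the limit $m_+(E+i0)$ is finite and satisfies the boundary value of (19). It is nonreal almost everywhere on $S'$, by (N). It is also nonreal where $E\notin S$ and $R(E)<0$, because $Q_E$ is definite there. These two sets exhaust $\Sigma$ up to a countable set. Thus $\operatorname{Im}m_+(E+i0)>0$ almost everywhere on $\Sigma$.

Near a real point outside $\Sigma$, the functions $U,V,R$ are meromorphic, and $R\ge0$ on the real axis away from its poles. So $\sqrt R$ is meromorphic near that point and real on the axis. By (19), the same is true of $m_+=(V\pm\sqrt R)/U$. Such a point is not in the essential spectrum.

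Hence $\Sigma$ is both the essential spectrum of $\mathsf H_+$ and an essential support of its absolutely continuous spectral measure.

**The number of gaps.** Since $R\sim-\lambda^3$, the set $\Sigma$ is bounded below and contains a half-line. It has no isolated points. We call the bounded components of $\mathbb R\setminus\Sigma$ gaps.

Let $\lambda\notin S$ lie in a gap and satisfy $R(\lambda)>0$. Then $Q_\lambda$ is indefinite, so by (8) there is a real solution $f\not\equiv0$ of (4) with $Q_\lambda(f,\dot f)\equiv0$. Since $\lambda$ lies above the bottom of the essential spectrum, $f$ has a zero. At that time $U\dot f^2=0$. Thus $U(\lambda,\cdot)$ vanishes somewhere.

Suppose that two different gaps meet the same component $J$ of $\mathbb R\setminus S$. Choose points $\lambda_1<\lambda_2$ of $J$, one in each gap, with $R(\lambda_i)>0$. Choose times $t_i$ with $U(\lambda_i,t_i)=0$. By (18), there is $E\in(\lambda_1,\lambda_2)$ with $R(E)<0$.

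On $J$ we have $\partial_\lambda U=1+\|rx\|^2>0$, so

$$U(E,t_1)>0>U(E,t_2).$$

Then $U(E,t)=0$ at some intermediate time, which gives $R(E)=V^2\ge0$. This is a contradiction.

Every gap meets one of the $\ell+1$ components of $\mathbb R\setminus S$. Therefore

$$\Sigma=[e_0,e_1]\cup\dots\cup[e_{2g-2},e_{2g-1}]\cup[e_{2g},\infty),\qquad g\le\ell+1. \tag{20}$$

**The limit.** A potential on the line is called reflectionless on $\Sigma$ if the logarithmic derivatives of its two Weyl solutions have complex conjugate boundary values almost everywhere on $\Sigma$. We use two published results.

- Let $u$ be bounded, and let $w$ be a locally uniform limit of $u(t_j+\cdot)$ with $t_j\to+\infty$. Then $w$ is reflectionless on the essential support of the absolutely continuous spectral measure of $\mathsf H_+$. Moreover, the spectrum of $-d^2/dt^2+w$ lies in the essential spectrum of $\mathsf H_+$ [17, Sec. 4].
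- For a set of the form (20), the real bounded potentials with spectrum $\Sigma$ that are reflectionless on $\Sigma$ form a $g$-dimensional torus $\mathcal T(\Sigma)$. They are the Its–Matveev potentials $\mathrm{const}-2\frac{d^2}{dt^2}\log\theta(t\mathbf U+\mathbf Z)$ of the curve $\nu^2=\prod_{i=0}^{2g}(\lambda-e_i)$ [19].

Since $u$ and $\dot u$ are bounded, the translates of $u$ are precompact for locally uniform convergence. A potential that is reflectionless on $\Sigma$ has $\Sigma$ in its spectrum. So the two results place every limit point in $\mathcal T(\Sigma)$. Time reversal preserves (N) and $\Sigma$, and we obtain the following.

**Theorem 4.** *Consider a bounded solution for which $S$ has $\ell<\infty$ connected components and (N) holds. Then the set (18) has $g\le\ell+1$ gaps, and for every $T>0$*

$$\lim_{t\to\pm\infty}\ \inf_{w\in\mathcal T(\Sigma)}\ \max_{|t'|\le T}\,|u(t+t')-w(t')|=0 .$$

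For $g=0$ this says that $u(t)\to e_0$. For $g=1$ the torus consists of the translates of a Lamé potential $2\wp(t+\omega')+\mathrm{const}$, where $\omega'$ is the imaginary half-period. For $g=2$ it consists of Kleinian functions $2\wp_{22}+\mathrm{const}$. If $S$ is a single interval, no other case occurs.

**Every value $0\le g\le\ell+1$ is attained.** Start from a nonconstant periodic solution with $x=y=0$. Its function $R_0$ is a cubic with simple zeros $\varepsilon_0<\varepsilon_1<\varepsilon_2$, and $-u/2$ oscillates in $[\varepsilon_1,\varepsilon_2]$.

Let $S\subset(\varepsilon_0,\infty)$ be a union of $\ell\geq1$ disjoint nondegenerate compact intervals whose endpoints differ from $\varepsilon_1$ and $\varepsilon_2$. Let $B$ be multiplication by $E$ on $L^2(S;\mathbb R^2)$. Keep $u(0)$ and $v(0)$, and take

$$x(0)=\delta\,(\chi,0),\qquad y(0)=\delta\,(0,\chi),$$

where $\chi$ is Lipschitz on $\mathbb R$, positive inside $S$ and zero outside.

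Condition (N) holds because $\operatorname{Im}Q_{E+i0}=\pi\delta^2\chi(E)^2(\xi^2+\eta^2)$. For $\lambda$ slightly above $\varepsilon_0$, the unperturbed form $Q_\lambda$ is negative definite. By Theorem 2, the solution is bounded for small $\delta$.

The Cauchy transform of $\chi^2$ is bounded, so

$$R-R_0=O\big(\delta^2(1+|\lambda|^2)\big)\quad\text{on }\mathbb C\setminus S .$$

By Rouché's theorem, $R$ has exactly one zero near each $\varepsilon_i\notin S$, and this zero is real and simple. Elsewhere on $\mathbb R\setminus S$ it has the sign of $R_0$. For small $\delta\neq0$, therefore,

$$g=\text{the number of components of }(\varepsilon_1,\varepsilon_2)\setminus S .$$

A suitable placement of the $\ell$ intervals gives any value from $0$ to $\ell+1$.

For a single interval, the three outcomes are:

- If $S$ covers $(\varepsilon_1,\varepsilon_2)$, the oscillation of $u$ dies out, however small $\delta$ is.
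- If $S$ lies inside $(\varepsilon_1,\varepsilon_2)$, the limit has genus two.
- In the remaining positions, the limit is elliptic.

## VII. Summary and conclusions

We extended the exact solution of the integrable Hénon–Heiles-type system of [6] to all initial data and to infinitely many degrees of freedom. Every solution is meromorphic and is given by an entire Fredholm determinant.

We characterized the orbits that are bounded in both time directions by a single matrix inequality. The set of these orbits has convex interior. It is itself convex when all oscillator frequencies are at least half the frequency of $q_0$.

For spectra with finitely many components, and under condition (N), every bounded solution approaches a finite-gap torus computed from its initial data. The bound $g\le\ell+1$ is sharp, and it extends the genus $n+1$ of the finite system. The elliptic and Kleinian functions, known as solutions for two degrees of freedom, thus also describe the final state of the continuum system.

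Theorem 4 gives convergence to the torus. We have not proved a rate of convergence, or convergence to a single trajectory on the torus.
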